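\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\renewcommand{\Bar}{\mathrm{Bar}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cchar}{\mathrm{char}\,}
\newcommand{\Assoc}{\mathsf{Assoc}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\mathrm{H}}
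\newcommand{\bZ}{\mathbb{Z}}

\title{\sc On a converse to the Deligne conjecture for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
A Hopf algebra $H$ defines an operad $\cP_H$ under $\Assoc$. The shifted deformation complex $\Def(\Assoc\to\cP_H)[-1]$ computes the cohomology of $H$, and it is a homotopy 2-algebra. We prove that, over any field, every connected $B_\infty$-algebra is obtained in this way, up to quasi-isomorphism, from an ordinary Hopf algebra. This is an analogue of the Kan-Thurston theorem for Hopf algebras. In particular, every connected graded commutative algebra is the cohomology ring of a Hopf algebra, and in characteristic 0 every connected Gerstenhaber algebra occurs together with its bracket.

We also show that every bounded connected commutative dg algebra is quasi-isomorphic to the cochains of an affine group scheme. In positive characteristic, every simply connected graded commutative algebra of finite type agrees, up to any given degree, with the cohomology ring of a finite-dimensional Hopf algebra.}
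\end{center}
}

\section{\sc Introduction}

\subsection{}
Shoikhet [Sh], extending Tamarkin's theorem [T2], showed that in characteristic 0 the complex $\Def(\mathsf{e}_n\to\cP)[-n]$ is a homotopy $(n+1)$-algebra for every operad $\cP$ under $\mathsf{e}_n$. For $n=1$ and the operad $\Assoc$, the corresponding statement is the Deligne conjecture, and it holds over any field [GV], [MS]. Such theorems bound the higher structure on a deformation complex from below. Here we study the opposite question: which higher structures actually occur?

We answer it for $n=1$, within a very small class of operads. Let $H$ be a Hopf algebra over a field $\k$, with no grading and no differential. Let $\cP_H$ be the operad of $H$-module algebras; as a non-symmetric operad, it has components $\cP_H(m)=H^{\otimes m}$. The normalized complex $\Def(\Assoc\to\cP_H)[-1]$, with a unit adjoined in degree 0, is the cobar complex $\Omega H$. Its cohomology is the algebra $\Ext^\bullet(\k,\k)$ of the category of $H$-comodules; we call it the {\it cohomology of $H$}. The dg Lie algebra $\Def(\Assoc\to\cP_H)$ governs the formal Drinfeld twists of $H$, that is, its universal deformation formulas [GZ].

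The higher structure on $\Omega H$ is that of a brace algebra, and thus of a $B_\infty$-algebra. It is {\it connected}: it equals $\k$ in degree 0 and vanishes in negative degrees. Our main result says that nothing else can be said about it.

\begin{theorem}\label{theorem1}
Let $\k$ be any field, and let $B$ be a connected $B_\infty$-algebra over $\k$. Then there is a Hopf algebra $H$ over $\k$, concentrated in degree 0, such that $\Omega H$ and $B$ are quasi-isomorphic $B_\infty$-algebras.
\end{theorem}

The Hopf algebra $H$ is explicit, and it depends functorially on $B$.

\begin{coroll}\label{coroll1}\
\begin{itemize}
\item[(i)] Over any field, every connected graded commutative algebra is the cohomology ring of a Hopf algebra.
\item[(ii)] In characteristic 0, every connected Gerstenhaber algebra is the cohomology of a Hopf algebra, with its product and its bracket.
\item[(iii)] In characteristic 0, every dg Lie algebra concentrated in degrees $\ge0$ is quasi-isomorphic to $\Def(\Assoc\to\cP_H)$ for some Hopf algebra $H$.
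\item[(iv)] Over any field, every non-unital $E_2$-algebra with cohomology in degrees $\ge2$ is equivalent to $\Def(\Assoc\to\cP_H)[-1]$ for some Hopf algebra $H$.
\end{itemize}
\end{coroll}

By (iii), the formal moduli of twists of a Hopf algebra can have any prescribed derived singularity, and no smooth factor has to be discarded.

\subsection{}
The cohomology of a Hopf algebra $A$ is more often defined by means of modules. It is then computed by the normalized Hochschild complex $C^\bullet(A,\k)$, which is again a connected brace algebra. A graded space is {\it of finite type} if its components are finite-dimensional.

\begin{theorem}\label{theorem2}
Let $B$ be a connected $B_\infty$-algebra of finite type with $B^1=0$.
\begin{itemize}
\item[(i)] If $\k$ is algebraically closed, there is a Hopf algebra $A$ such that $C^\bullet(A,\k)$ and $B$ are quasi-isomorphic $B_\infty$-algebras.
\item[(ii)] If $\cchar\k>0$ and $B$ is a commutative dg algebra, then for every $n$ there are a finite-dimensional Hopf algebra $A$ and an isomorphism $\Ext^{\le n}_A(\k,\k)\simeq\rH^{\le n}(B)$ compatible with products.
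\end{itemize}
\end{theorem}

The Hopf algebras constructed for these theorems are, in general, neither commutative nor cocommutative. When $B$ is commutative and bounded, a different construction gives a commutative one.

\begin{theorem}\label{theorem3}
Let $\k$ be any field, and let $B$ be a connected commutative dg algebra with $B^i=0$ for $i\gg0$. Then there is an affine group scheme $G$ over $\k$ such that $C^\bullet(G,\k)=\Omega\,\k[G]$ and $B$ are quasi-isomorphic dg algebras.
\end{theorem}

For instance, the rational cochain algebra of a connected finite complex is quasi-isomorphic to the cochain algebra of an affine group scheme over $\mathbb{Q}$.

\begin{remark}
In characteristic 0, the boundedness assumption in Theorem \ref{theorem3} cannot simply be omitted. Each class in $\rH^{>0}(G,\k)$ comes from a quotient of $G$ of finite type. The cohomology of such a quotient is bounded, so the class is nilpotent.
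\end{remark}

\subsection{}
The model for these results is the theorem of Kan and Thurston [KT]: every connected space has the homology of a discrete group. Group algebras therefore realize exactly the cohomology rings of connected spaces. These rings are strongly restricted by the Steenrod operations; for example, $\mathbb{F}_2[t]$ with $\deg t=3$ is not among them. Corollary \ref{coroll1}(i) shows that no such restriction is left for general Hopf algebras. The Gerstenhaber structure on the cohomology of a Hopf algebra was studied in [FS] and [Me]. To our knowledge, the realization theorems above are new.

Several ingredients are classical. Pareigis [P] found the Hopf algebra whose comodules are the complexes. The passage from a graded Hopf algebra to an ordinary one is the biproduct, or bosonization, of Radford and Majid [R], [Ma]. The fact that $\Ext$ in the abelian category of complexes computes cohomology in positive degrees appears in connection with Beilinson's $t$-structure, see [BMS, Section 5.1]. The bar-cobar duality between brace algebras and dg Hopf algebras is due to Gerstenhaber-Voronov, Kadeishvili and Young [GV], [K], [Y]. The functor $\Phi$ of Section \ref{sectiongroup} is a form of the Bernstein-Gelfand-Gelfand construction [BGG].

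We leave two questions open. Let an augmented $E_2$-algebra have connected cohomology with $\rH^1\ne0$. Then Theorem \ref{theorem1} applies once it has a model which is connected as a complex, and we do not know whether such a model always exists. Also, we prove nothing about $\Def(\mathsf{e}_n\to\cP)$ for $n\ge2$.

\subsection{}
Here is the idea of the proof of Theorem \ref{theorem1}. The bar construction of $B$ is a dg Hopf algebra $\cH$ concentrated in degrees $\ge0$. Regard the dg comodules over $\cH$ as an {\it abelian} category, without inverting the quasi-isomorphisms. It is the category of comodules over an ordinary Hopf algebra $H$. One gets $H$ from $\cH$ by adjoining an element $x$ which records the differential, and a group-like element $g$ which records the grading.

The element $x$ gives a polynomial generator $\tau$ in cohomology. The element $g$ forces a cochain of $\cH$ of internal degree $j$ to be multiplied by $\tau^j$. This is possible for all cochains precisely because $\cH$ has no negative degrees. Putting $\tau=1$ we recover $\Omega\cH$, which is quasi-isomorphic to $B$. The main point is that this substitution is a strict map of brace algebras.

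For Theorem \ref{theorem3} we replace the Hopf algebra generated by $g$ and $x$ by the group of affine transformations of $\mathbb{A}^n$. The role of $\tau$ is then played by the hyperplane class of $\mathbb{P}^n$.

\subsection{\sc Organisation of the paper}
Section \ref{sectionprelim} recalls $B_\infty$-algebras and cobar complexes. In Section \ref{sectiondiff} we remove the differential of a dg Hopf algebra, and in Section \ref{sectiongrading} we remove its grading. Section \ref{sectiongroup} treats group schemes and proves Theorem \ref{theorem3}. Theorems \ref{theorem1} and \ref{theorem2} and Corollary \ref{coroll1} are derived in Section \ref{sectionproof}.

\section{\sc Preliminaries}\label{sectionprelim}

Differentials have degree $+1$, and the Koszul sign rule is used throughout. A {\it graded} Hopf algebra is a Hopf algebra in $\bZ$-graded vector spaces with this sign rule. For a bialgebra $C$ we put $\overline{C}=\ker\varepsilon$. For $c\in\overline{C}$ we write $\sum c'\otimes c''=\Delta c-c\otimes1-1\otimes c$.

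\subsection{\sc $B_\infty$-algebras}
Let $T^c(V)$ denote the tensor coalgebra on a graded space $V$, and let $\pr\colon T^c(V)\to V$ be the projection. A map $F$ from a conilpotent coalgebra to $T^c(V)$ is determined by $\pr\circ F$.

\begin{defn}[{[GJ]}]
A {\it $B_\infty$-structure} on $B=\k\oplus\overline{B}$ is a dg bialgebra structure on the coalgebra $\Bar(B)=T^c(\overline{B}[1])$, with the empty word as the unit. We call $B$ {\it connected} if $\overline{B}$ is concentrated in degrees $\ge1$. A {\it morphism} $B\to B'$ is a map of dg bialgebras $\Bar(B)\to\Bar(B')$. It is a {\it quasi-isomorphism} if its restriction $\overline{B}[1]\to\overline{B}{}'[1]$ to the primitive elements is one.
\end{defn}

Being conilpotent, $\Bar(B)$ has an antipode. If $B$ is connected, $\Bar(B)$ is thus a dg Hopf algebra concentrated in degrees $\ge0$.

The differential of $\Bar(B)$ makes $B$ an $A_\infty$-algebra, and the commutator of primitive elements makes $\overline{B}[1]$ a dg Lie algebra. The cohomology of $B$ is a Gerstenhaber algebra. A morphism induces an $A_\infty$-morphism and a map of dg Lie algebras.

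Let $m_{q,r}$ denote the components of the product of $\Bar(B)$. A {\it brace algebra} (a homotopy G-algebra in [GV]) is a $B_\infty$-algebra whose $A_\infty$-structure is that of a dg algebra, and for which $m_{q,r}=0$ when $q\ge2$. The operations $m_{1,r}$ are the braces $a\{v_1,\dots,v_r\}$. A commutative dg algebra is a brace algebra with zero braces, and its bar construction carries the shuffle product.

\subsection{\sc The operad of a bialgebra}\label{sectioncobar}
Let $C$ be a dg bialgebra. The non-symmetric operad $\cP_C$ has components $\cP_C(m)=C^{\otimes m}$. For $u\in C^{\otimes m}$ and $v\in C^{\otimes n}$, the composition is
\begin{equation}\label{composition}
u\circ_iv=\Delta_i^{(n)}(u)\cdot\big(1^{\otimes(i-1)}\otimes v\otimes1^{\otimes(m-i)}\big)
\end{equation}
where $\Delta_i^{(n)}$ is the iterated coproduct $C\to C^{\otimes n}$ applied to the $i$-th factor. The elements $1^{\otimes m}$ define a map $\Assoc\to\cP_C$.

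By [GV], the normalized Hochschild complex of an operad under $\Assoc$ is a brace algebra, naturally in the operad. For $\cP_C$ it is the cobar complex $\Omega C$, see [K], [Y]. This is the free algebra on the {\it letters} $[c]$, $c\in\overline{C}$, of degree $|c|+1$, with the differential
\begin{equation}\label{cobardiff}
d[c]=-[dc]+\sum(-1)^{|c'|}[c'][c'']
\end{equation}
The word $[c_1]\cdots[c_m]$ has {\it length} $m$ and {\it internal degree} $\sum|c_i|$. Its total degree is the sum of the two. We denote the part of internal degree $w$ by $(\Omega C)^{(w)}$.

The bialgebra $C$ acts on the letters by $c\triangleright[c_1]=(-1)^{|c|}[cc_1]$, and on the words through the coproduct, with $c\triangleright1=\varepsilon(c)$. By \eqref{composition}, the braces are determined by the following rules:
\begin{equation}\label{braces}
\begin{gathered}
{}[c]\{v\}=\pm\,c\triangleright v,\qquad [c]\{v_1,\dots,v_r\}=0\ \ (r\ge2),\qquad 1\{v_1,\dots,v_r\}=0\ \ (r\ge1),\\
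(ab)\{v_1,\dots,v_r\}=\sum_{j=0}^r\pm\,a\{v_1,\dots,v_j\}\,b\{v_{j+1},\dots,v_r\}
\end{gathered}
\end{equation}
Here $a\{\}=a$. We only need to know that the signs are Koszul signs, so that they depend on nothing but the total degrees of the elements displayed.

For a Hopf algebra $A$, formula \eqref{composition} also defines an operad with components $\Hom_\k(A^{\otimes m},\k)$: one uses the convolution product, and the dual of the product of $A$ in place of $\Delta$. Its normalized Hochschild complex is $C^\bullet(A,\k)$, see [Me]. A Hopf pairing between $H$ and $A$ gives a map from $\cP_H$ to this operad, and hence a map of brace algebras $\Omega H\to C^\bullet(A,\k)$.

\subsection{\sc The bar-cobar resolution}
We use the standard fact that, for a graded space $V$ with zero differential,
\begin{equation}\label{koszul}
\rH^\bullet(\Omega\,T^c(V))=\k\oplus V[-1]
\end{equation}
where $v\in V$ corresponds to the letter $[v]$. The next lemma is known [K], [Y]; we include the short proof.

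\begin{lemma}\label{lemmaunit}
For every $B_\infty$-algebra $B$ there is a natural quasi-isomorphism of $B_\infty$-algebras $B\to\Omega\,\Bar(B)$.
\end{lemma}

\begin{proof}
Put $\cH=\Bar(B)$. Let $\eta\colon\cH\to\Bar(\Omega\cH)$ be the unit of the bar-cobar adjunction. It is the map of dg coalgebras whose projection identifies $\overline{\cH}$ with the suspension of the space of letters.

The maps $c_1\otimes c_2\mapsto\eta(c_1c_2)$ and $c_1\otimes c_2\mapsto\eta(c_1)\eta(c_2)$ are both maps of coalgebras, so it suffices to compare their projections. Let $c_1,c_2\in\overline{\cH}$. A letter has no braces with two or more arguments, so only $m_{1,1}$ contributes to $\pr(\eta(c_1)\eta(c_2))$. On letters, $m_{1,1}$ is the composition in $\cP_\cH(1)$, which gives $c_1c_2$. Hence $\eta$ is multiplicative.

Filter $\Omega\cH$ by the number of tensor factors from $\overline{B}$. The filtration is increasing, exhaustive and bounded below. By \eqref{koszul}, the restriction of $\eta$ to the primitive elements is a quasi-isomorphism on the associated graded complexes. Hence it is a quasi-isomorphism.
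\end{proof}

\section{\sc Removing the differential}\label{sectiondiff}

In this Section, $\cH$ is a dg Hopf algebra concentrated in degrees $\ge0$. We denote by $\cH_0$ the same graded Hopf algebra with zero differential.

\subsection{\sc The graded Hopf algebra $R$}
Let $\k[x]/(x^2)$ be the exterior algebra on a generator of degree $-1$. Consider the graded algebra
$$
R=\cH_0\otimes\k[x]/(x^2)
$$
with zero differential. On a tensor power of $R$, let $x_i$ denote the left multiplication by $x$ in the $i$-th factor. Let $d_i$ denote the differential of $\cH$ acting in the $i$-th factor; it anticommutes with all the $x_j$. Put $\varepsilon(x)=0$ and
\begin{equation}\label{coproductR}
\Delta_R(x)=x\otimes1+1\otimes x,\qquad \Delta_R(h)=(1+x_1d_2)\Delta(h)\quad(h\in\cH)
\end{equation}
In Sweedler's notation, $\Delta_R(h)=\sum h_{(1)}\otimes h_{(2)}+\sum h_{(1)}x\otimes dh_{(2)}$.

\begin{lemma}\label{lemmaR}
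These formulas make $R$ a graded Hopf algebra. The map $\pi\colon R\to\cH_0$ which sends $x$ to zero is a map of graded Hopf algebras.
\end{lemma}

\begin{proof}
The operator $x_1d_2$ is a derivation of degree 0, and its image lies in an ideal of square zero. So $1+x_1d_2$ is multiplicative. The element $\Delta_R(x)$ is central in the graded sense and has square zero. Hence $\Delta_R$ extends to a map of algebras. The counit axioms follow from $\varepsilon(x)=0$ and $\varepsilon d=0$.

Coassociativity is clear on $x$. For $h\in\cH$, since $d$ is a coderivation,
\begin{align*}
(\Delta_R\otimes\id)\Delta_R(h)&=\big(1+(x_1+x_2)d_3\big)(1+x_1d_2)\,\Delta^{(3)}(h)\\
(\id\otimes\Delta_R)\Delta_R(h)&=(1+x_2d_3)\big(1+x_1(d_2+d_3)\big)\,\Delta^{(3)}(h)
\end{align*}
The three operators $x_1d_2$, $x_1d_3$, $x_2d_3$ commute. The product of the second one with either of the others is zero. So both lines equal $(1+x_1d_2)(1+x_1d_3)(1+x_2d_3)\Delta^{(3)}(h)$.

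Clearly $\pi$ is a map of bialgebras. It induces a surjection of convolution algebras $\Hom(R,R)\to\Hom(R,\cH_0)$, whose kernel has square zero. The image $\pi$ of $\id_R$ is invertible, because $\cH_0$ has an antipode. Hence $\id_R$ is invertible, that is, $R$ has an antipode.
\end{proof}

\subsection{\sc The substitution $\tau=1$}
One has $\overline{R}=\overline{\cH}\oplus\k x\oplus\overline{\cH}x$. The letter $\tau=[x]$ of $\Omega R$ has length 1, internal degree $-1$ and total degree 0. Define a map of algebras $\varphi\colon\Omega R\to\Omega\cH$ by
\begin{equation}\label{phi}
\varphi[h]=[h],\qquad\varphi(\tau)=1,\qquad\varphi[hx]=0\qquad(h\in\overline{\cH})
\end{equation}
It preserves the total degree. In the target, $\cH$ is taken with its differential.

\begin{prop}\label{propphi}
The map $\varphi$ commutes with the differentials and with the braces.
\end{prop}

\begin{proof}
We check the differentials on letters. One has $d\tau=0$.

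Let $h\in\overline{\cH}$. By \eqref{coproductR}, the reduced coproduct of $h$ in $R$ is
$$
\sum h'\otimes h''+x\otimes dh+\sum h'x\otimes dh''
$$
The last sum is killed by $\varphi$. Since $x$ is odd, \eqref{cobardiff} gives
$$
\varphi(d[h])=\sum(-1)^{|h'|}[h'][h'']-[dh]
$$
This is the differential of $[h]$ in $\Omega\cH$.

The reduced coproduct of $hx$ is $h\otimes x+(-1)^{|h|}x\otimes h$, plus terms having a factor in $\overline{\cH}x$. Hence $\varphi(d[hx])=(-1)^{|h|}[h]-(-1)^{|h|}[h]=0$.

Turn to the braces. We claim that
\begin{equation}\label{equivariance}
\varphi(r\triangleright v)=\pi(r)\triangleright\varphi(v)\qquad(r\in R,\ v\in\Omega R)
\end{equation}
As $\varphi$ is multiplicative and $\pi$ is a map of coalgebras, we may assume that $v$ is a letter. There are three cases.
\begin{itemize}
\item If $v=[h]$ with $h\in\overline{\cH}$, use that $rh\equiv\pi(r)h$ modulo $\overline{\cH}x$.
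\item If $v=\tau$, use that $rx\equiv\varepsilon(r)x$ modulo $\overline{\cH}x$. Both sides equal $\varepsilon(r)$.
\item If $v=[hx]$ with $h\in\overline{\cH}$, both sides vanish, since $\overline{\cH}x$ is an ideal.
\end{itemize}

Now let $a$ be a letter. If $a=[h]$ with $h\in\overline{\cH}$, then \eqref{equivariance} and \eqref{braces} give $\varphi(a\{v\})=\varphi(a)\{\varphi(v)\}$. If $a=[r]$ with $r\in\cH x$, both sides of this equality vanish, because $\pi(r)=0$ and $\varphi(a)$ is a scalar. The braces of $a$ and of $\varphi(a)$ with two or more arguments are zero. The last rule in \eqref{braces} extends the result from letters to all words. The signs agree, as $\varphi$ preserves the total degree.
\end{proof}

\subsection{}
The subspace $(\Omega R)^{(0)}$ is a brace subalgebra of $\Omega R$. On it the total degree equals the length, so it is connected.

\begin{prop}\label{propphiqis}
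The restriction $\varphi\colon(\Omega R)^{(0)}\to\Omega\cH$ is a quasi-isomorphism of brace algebras.
\end{prop}

\begin{proof}
Consider a word of internal degree 0 in which $x$ occurs $j$ times. The degrees of its factors from $\cH$ add up to $j$. Let $F^j$ be spanned by the words in which $x$ occurs at least $j$ times. Filter $\Omega\cH$ by the subcomplexes of internal degree $\ge j$. The map $\varphi$ respects these filtrations. Both are finite in each total degree, since $j$ does not exceed the total degree.

Passing to the associated graded complexes removes the term $x_1d_2$ from \eqref{coproductR}, and the term $[dc]$ from the differential of $\Omega\cH$. So $\mathrm{gr}\,\varphi$ is obtained from the map
\begin{equation}\label{EZ}
\Omega\big(\cH_0\otimes\k[x]/(x^2)\big)\to\Omega\cH_0\otimes\k[\tau],\qquad[h]\mapsto[h],\quad[x]\mapsto\tau,\quad[hx]\mapsto0
\end{equation}
by taking the part of internal degree 0 and putting $\tau=1$. Here the source is the cobar complex of the tensor product of two coalgebras, and $\k[\tau]$ is the cobar complex of the second one. The map \eqref{EZ} is the dual of the Eilenberg-Zilber shuffle map. It is thus a quasi-isomorphism, and it preserves the internal degree.

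The part of internal degree 0 of the target is $\bigoplus_{j\ge0}(\Omega\cH_0)^{(j)}\tau^j$. As $\cH$ has no negative degrees, the substitution $\tau=1$ maps it isomorphically onto $\Omega\cH_0$.
\end{proof}

\section{\sc Removing the grading}\label{sectiongrading}

In this Section, $R$ is any graded Hopf algebra with zero differential.

\subsection{\sc The Hopf algebra $H$}
Fix an even integer $N\ge0$, and let $g$ be a generator of the group $\bZ/N$, written multiplicatively. The main case is $N=0$, when the group is infinite. The bosonization of $R$ [R], [Ma] is the ordinary Hopf algebra $H_N=R\otimes\k[\bZ/N]$ with
\begin{equation}\label{boson}
gr=(-1)^{|r|}rg,\qquad\Delta(g)=g\otimes g,\qquad\Delta(r)=\sum r_{(1)}g^{|r_{(2)}|}\otimes r_{(2)}
\end{equation}
where $\sum r_{(1)}\otimes r_{(2)}$ is the coproduct of $R$. Its antipode sends $r$ to $g^{-|r|}S_R(r)$. We write $H=H_0$.

Define $\iota\colon R^{\otimes m}\to H_N^{\otimes m}$, for $r_i$ of degree $w_i$, by
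\begin{equation}\label{iota}
\iota(r_1\otimes\dots\otimes r_m)=r_1g^{w_2+\dots+w_m}\otimes r_2g^{w_3+\dots+w_m}\otimes\dots\otimes r_m
\end{equation}

\begin{prop}\label{propiota}
The map $\iota$ induces a quasi-isomorphism of brace algebras
$$
\bigoplus_{w\equiv0\ \mathrm{mod}\ N}(\Omega R)^{(w)}\to\Omega H_N
$$
where the source is graded by the length. In particular, $(\Omega R)^{(0)}\to\Omega H$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Three properties of $\iota$ follow directly from \eqref{boson}.
\begin{itemize}
\item It is a map of algebras, the source being multiplied with the Koszul signs. Indeed, these signs are exactly the ones produced by moving the powers of $g$.
\item It commutes with the coproduct and with the counit applied to any factor.
\item One has $\iota(1^{\otimes a}\otimes v\otimes1^{\otimes b})=(g^{|v|})^{\otimes a}\otimes\iota(v)\otimes1^{\otimes b}$.
\end{itemize}
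The elements of $\cP_R$ of degree divisible by $N$ form a suboperad under $\Assoc$. They are even, so we may forget their degree. For such an element $v$ one has $g^{|v|}=1$. By \eqref{composition}, $\iota$ is therefore a map of operads from this suboperad to $\cP_{H_N}$. Hence it induces a map of brace algebras.

To see that this map is a quasi-isomorphism, we introduce coefficients. Let $M$ be a $\bZ/N$-graded left $R$-comodule, with coaction $y\mapsto\sum y_{(-1)}\otimes y_{(0)}$. It is an $H_N$-comodule by
\begin{equation}\label{coaction}
y\mapsto\sum y_{(-1)}g^{|y_{(0)}|}\otimes y_{(0)}
\end{equation}
Formula \eqref{iota}, with $M$ in place of the last factor $R$, defines a map of the standard complexes
$$
\big(R^{\otimes\bullet}\otimes M\big)^0\to H_N^{\otimes\bullet}\otimes M
$$
The superscript denotes the part of degree $0\in\bZ/N$. This restriction is what makes the map commute with the coface inserting 1 on the left.

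Both complexes are exact functors of $M$. In both of them $\rH^0$ is the space of coinvariants of degree 0. Every $M$ embeds into a cofree comodule $R\otimes W$, on which the first complex is acyclic in positive degrees. As an $H_N$-comodule, $R\otimes W$ is a sum of the comodules $Rg^w$, which are direct summands of $H_N$. So it is injective, and the second complex is acyclic in positive degrees too. By dimension shifting, the map is a quasi-isomorphism for all $M$. It remains to take $M=\k$.
\end{proof}

Propositions \ref{propphiqis} and \ref{propiota} together give:

\begin{prop}\label{propmain}
Let $\cH$ be a dg Hopf algebra concentrated in degrees $\ge0$. Let $H$ be the bosonization of the graded Hopf algebra $R$ of Lemma \ref{lemmaR}. Then there are natural quasi-isomorphisms of brace algebras
$$
\Omega H\xleftarrow{\ \iota\ }(\Omega R)^{(0)}\xrightarrow{\ \varphi\ }\Omega\cH
$$
\end{prop}
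\qed

\begin{remark}
Let $\cH=\k[y]/(y^2)$, where $y$ is primitive of degree $m-1$, and either $m\ge2$ is even, or $m\ge1$ and $\cchar\k=2$. The cohomology of $\Omega R$ is the polynomial algebra on $\tau$ and $[y]$. Its part of internal degree 0 is the polynomial algebra on $\tau^{m-1}[y]$, which has length $m$. For $m=3$ this realizes the ring $\mathbb{F}_2[t]$ mentioned in the Introduction.
\end{remark}

\subsection{\sc Modules in place of comodules}\label{sectionmodules}
Assume now that $R$ is bounded below and of finite type, and that $\k$ is algebraically closed. Let $R^\vee$ be the graded dual of $R$, and let $\Gamma\subset\k^\times$ be the group of all roots of unity. Let $A\subset\Hom_\k(H,\k)$ be spanned by the functionals
$$
f\otimes\gamma\colon\ rg^a\mapsto f(r)\gamma^a\qquad(f\in R^\vee,\ \gamma\in\Gamma)
$$
Distinct characters of $\bZ$ are linearly independent, so $A=R^\vee\otimes\k\Gamma$.

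If $f'$ is supported in degree $w$, then \eqref{boson} gives
$$
(f\otimes\gamma)(f'\otimes\gamma')=\gamma^w\,ff'\otimes\gamma\gamma'
$$
Thus $A$ is the smash product algebra $R^\vee\rtimes\Gamma$. Further,
$$
(f\otimes\gamma)(rg^a\cdot r'g^b)=f(rr')\,\big((-1)^{|r'|}\gamma\big)^a\gamma^b
$$
The assumptions on $R$ show that this bilinear form belongs to $A\otimes A$. The formula for the antipode of $H$ shows that its transpose preserves $A$. So $A$ is a Hopf algebra, with a Hopf pairing between $H$ and $A$.

\begin{prop}\label{propmodules}
The map of brace algebras $\Omega H\to C^\bullet(A,\k)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Consider the abelian category of the graded left $R$-comodules $M$ which are bounded below and of finite type. By \eqref{coaction}, $M$ is a right $A$-module, and $\gamma\in\Gamma$ acts on $M^j$ by $\gamma^j$. The action extends to $\widehat{M}=\prod_jM^j$. The pairing gives a map of the standard complexes
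$$
H^{\otimes\bullet}\otimes M\to\Hom_\k(A^{\otimes\bullet},\widehat{M})
$$
and both sides are exact functors of $M$. The group $\Gamma$ has elements of arbitrarily large order, so $\widehat{M}^\Gamma=M^0$. Hence the map is an isomorphism on $\rH^0$.

Every $M$ embeds into a cofree comodule $R\otimes W$ of the same category. The completion of $R\otimes W$ is the linear dual of the left $A$-module $A\otimes_{\k\Gamma}W^\vee$. The group $\Gamma$ is a union of finite groups of order invertible in $\k$, so all $\k\Gamma$-modules are flat. Therefore $A\otimes_{\k\Gamma}W^\vee$ is flat, and its dual is injective. Both complexes are thus acyclic in positive degrees on $R\otimes W$. We conclude by dimension shifting, as before.
\end{proof}

\section{\sc Affine group schemes}\label{sectiongroup}

Here we prove Theorem \ref{theorem3}. Let $B$ be a connected commutative dg algebra, and choose $n\ge1$ such that $B^i=0$ for $i>n+1$. Put $V=\overline{B}[1]$; it is concentrated in degrees $0,\dots,n$. Let $\cH=\Bar(B)$, with the shuffle product. Formulas involving points of group schemes are understood over an arbitrary commutative $\k$-algebra.

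\subsection{\sc The affine group}
Let $U=\k^n$ and $P=U\rtimes\GL(U)$. The group $P$ acts on $U$ through $\GL(U)$, and the map $\tau\colon P\to U$, $(u,a)\mapsto u$, is a 1-cocycle. Let $\Lambda$ be the exterior algebra on $U$, with $U$ placed in degree $-1$.

\begin{lemma}\label{lemmaP}
For $0\le i\le n$, the cohomology $\rH^\bullet(P,\Lambda^iU)$ is one-dimensional, and it is spanned by the class $\tau^i$ in degree $i$.
\end{lemma}

\begin{proof}
Let $P$ act on $E=U\oplus\k$ by $(u,a)(v,t)=(av+tu,t)$. This identifies $P$ with the stabilizer of the hyperplane $U$ in $\PGL(E)$, so that $\PGL(E)/P=\mathbb{P}^n$. The extension $0\to U\to E\to\k\to0$ has class $\tau$. The associated sequence of vector bundles is the Euler sequence
$$
0\to\Omega^1_{\mathbb{P}^n}\to E\otimes\mathcal{O}(-1)\to\mathcal{O}\to0
$$
There is a spectral sequence [J, I.4.5 and I.5.12]
$$
\rH^a\big(\PGL(E),\rH^b(\mathbb{P}^n,\Omega^i_{\mathbb{P}^n})\big)\Longrightarrow\rH^{a+b}(P,\Lambda^iU)
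$$
The space $\rH^b(\mathbb{P}^n,\Omega^i_{\mathbb{P}^n})$ vanishes for $b\ne i$. For $b=i$ it is the trivial module spanned by the $i$-th power of the class of the Euler sequence. A reductive group has no higher cohomology with trivial coefficients [J, II.4.11]. So the edge map is an isomorphism. It is multiplicative, hence $\tau^i$ is a generator.
\end{proof}

For a complex $C$ concentrated in degrees $\ge0$, let $\GL(U)$ act on $C\otimes\Lambda$ through $\Lambda$, and let $u\in U$ act by the operator $1+ud$ of degree 0. Since $d^2=0$, this is an action of $P$. If $d$ is a derivation or a coderivation, then $1+ud$ is an automorphism of the $\Lambda$-algebra, respectively of the $\Lambda$-coalgebra, $C\otimes\Lambda$, because $u^2=0$. Put
$$
\Phi(C)=(C\otimes\Lambda)^0=\bigoplus_{i=0}^nC^i\otimes\Lambda^iU
$$
It is an ordinary representation of $P$.

\subsection{\sc The group scheme $G$}
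Let $W=\Phi(V)$, regarded as a vector space in degree 0. Let $K=T^c(W)$ with the shuffle product; it is a commutative Hopf algebra. We are going to define an action of $P$ on $K$ which involves the product of $B$.

Identify $\cH\otimes\Lambda$ with the tensor coalgebra of $V\otimes\Lambda$ over $\Lambda$. The inclusion $W\subset V\otimes\Lambda$ gives a map
$$
\mu\colon K\to\Phi(\cH)\subset\cH\otimes\Lambda
$$
As $W$ consists of even elements, $\mu$ respects the shuffle product and the deconcatenation. For $u\in U$, let $F_u$ be the endomorphism of the coalgebra $K$ defined by
\begin{equation}\label{Fu}
\pr\circ F_u=\pr\circ(1+ud)\circ\mu\colon\ K\to W
\end{equation}

\begin{lemma}\label{lemmaaction}
The maps $F_u$ and the natural action of $\GL(U)$ define an action of $P$ on the Hopf algebra $K$. The map $\mu$ is equivariant.
\end{lemma}

\begin{proof}
The coalgebra maps $F_u$ and $1+ud$ are expressed by the same formula through their projections. By \eqref{Fu}, the projection of the former is the restriction of that of the latter. Hence $\mu F_u=(1+ud)\mu$. It follows that
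$$
\pr\circ F_uF_{u'}=\pr\circ(1+ud)(1+u'd)\circ\mu=\pr\circ F_{u+u'}
$$
so that $F_uF_{u'}=F_{u+u'}$. Clearly $F_0=\id$, and $aF_ua^{-1}=F_{au}$ for $a\in\GL(U)$.

Let $y,z\in\overline{K}$. The maps $\mu$ and $1+ud$ are multiplicative, and $\pr$ kills the shuffle product of two non-empty words. So $F_u(yz)$ and $F_u(y)F_u(z)$ both have zero projection. The two coalgebra maps $K\otimes K\to K$ given by these expressions therefore coincide.
\end{proof}

We define
$$
G=\Spec(K)\rtimes P
$$

\subsection{\sc A proof of Theorem \ref{theorem3}}
For a dg algebra $D$ with an action of $P$, we denote by $C^\bullet(P,D)$ the total complex of normalized cochains, with the cup product.

The nerve of $G$ is the diagonal of the bisimplicial scheme $P^a\times(\Spec K)^b$ defined by the action. The dual of the Eilenberg-Zilber shuffle map is multiplicative [EM, Section 17]. So it gives a quasi-isomorphism of dg algebras
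\begin{equation}\label{step1}
C^\bullet(G,\k)\to C^\bullet(P,\Omega K)
\end{equation}

Put $C=\Omega\cH$. Write its differential as $\partial+d$, where $\partial$ raises the length and $d$ raises the internal degree. Apply $\Phi$ with respect to the internal degree and to $d$. Then $\Phi(C)$ is a dg algebra with differential $\partial$, on which $P$ acts. By Lemma \ref{lemmaaction}, $\mu$ induces an equivariant map of dg algebras $\Omega K\to\Phi(C)$. By \eqref{koszul}, the cohomology of both sides is $\k\oplus W[-1]$, and the map induces the identity on it. We get a quasi-isomorphism
\begin{equation}\label{step2}
C^\bullet(P,\Omega K)\to C^\bullet(P,\Phi(C))
\end{equation}

The target of \eqref{step2} is the part of internal degree 0 in $C^\bullet(P,C\otimes\Lambda)$. In the latter algebra, $\tau$ is a cocycle of internal degree $-1$ and total degree 0. Regard $c\in C$ as a 0-cochain, and let $\delta$ be the differential of group cochains. By the definition of the action, $\delta c=\tau\,dc$. Moreover, $\tau c=c\tau$. Indeed, the cup product $\tau c$ involves the translate $c+u\,dc$ of $c$, and the extra term is killed by the factor $\tau(u,a)=u$. It follows that
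\begin{equation}\label{step3}
\theta\colon C\to C^\bullet(P,\Phi(C)),\qquad\theta(c)=\tau^ic\quad\text{for }c\in C^{(i)}
\end{equation}
is a map of dg algebras.

Filter both sides of \eqref{step3} by the internal degree $i$ of $C$. The filtrations are finite in each total degree. For $i\le n$, the map of the $i$-th graded pieces is
$$
C^{(i)}\to C^{(i)}\otimes C^\bullet(P,\Lambda^iU),\qquad c\mapsto c\otimes\tau^i
$$
It is a quasi-isomorphism by Lemma \ref{lemmaP}. For $i>n$ the graded piece of the target is zero. That of the source is acyclic by \eqref{koszul}, since $V^i=0$. Hence $\theta$ is a quasi-isomorphism.

Finally, the counit $C=\Omega\,\Bar(B)\to B$ is a quasi-isomorphism of dg algebras. Together with \eqref{step1}, \eqref{step2} and \eqref{step3}, it connects $C^\bullet(G,\k)$ with $B$.
\qed

\section{\sc A proof of Theorem \ref{theorem1} and of its consequences}\label{sectionproof}

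\subsection{\sc A proof of Theorem \ref{theorem1}}
Let $B$ be a connected $B_\infty$-algebra. Then $\cH=\Bar(B)$ is a dg Hopf algebra concentrated in degrees $\ge0$. Lemma \ref{lemmaunit} and Proposition \ref{propmain} give quasi-isomorphisms of $B_\infty$-algebras
\begin{equation}\label{zigzag}
B\longrightarrow\Omega\cH\xleftarrow{\ \varphi\ }(\Omega R)^{(0)}\xrightarrow{\ \iota\ }\Omega H
\end{equation}
where $H=\Bar(B)\otimes\k[x]/(x^2)\otimes\k[g^{\pm1}]$ is an ordinary Hopf algebra.
\qed

\subsection{\sc A proof of Corollary \ref{coroll1}}
For (i), apply Theorem \ref{theorem1} to the given algebra, with zero differential and zero braces.

For (ii) and (iii) we use a theorem of Tamarkin [T1], see also [H]. It says that in characteristic 0 there is a map from the operad of $B_\infty$-algebras to $\mathsf{e}_2$, which sends the binary product to the product and the commutator of $m_{1,1}$ to the bracket. So a connected dg Gerstenhaber algebra is a connected $B_\infty$-algebra, with the same underlying complex, product and bracket. This proves (ii). For a dg Lie algebra $L$ in degrees $\ge0$, take $B=\k\oplus L[-1]$ with zero product on $L[-1]$. Restricting \eqref{zigzag} to the primitive elements of the bar constructions, we get quasi-isomorphisms of dg Lie algebras. This proves (iii).

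For (iv), recall that the operad of non-unital brace algebras is an $E_2$-operad with free actions of the symmetric groups [MS]. Its component of arity $r$ lies in degrees $1-r,\dots,0$. So we may start with a non-unital brace algebra $D$ with cohomology in degrees $\ge2$. We first replace it by one which vanishes in degrees $<2$.

Let $M_0$ be the free brace algebra on a basis of $\rH^\bullet(D)$, mapped to $D$ by a choice of cocycles. Obtain $M_{j+1}$ from $M_j$ by freely adjoining generators which kill a basis of the kernel of $\rH^\bullet(M_j)\to\rH^\bullet(D)$. We claim that all the generators have degree $\ge2$.

Assume this for $M_j$. An operation of arity $r$ applied to its generators has degree $\ge r+1$. So $M_j$ vanishes below degree 2, and its part of degree 2 is spanned by generators. The differentials of the generators added at any one step represent linearly independent classes of the previous step. Hence a cocycle of degree 2 involves only the generators of $M_0$, and $\rH^2(M_j)\to\rH^2(D)$ is injective. The next generators therefore have degree $\ge2$, as claimed.

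The union $M$ of the $M_j$ is quasi-isomorphic to $D$, and $B=\k\oplus M$ is a connected brace algebra. By Young's theorem [Y], an augmented brace algebra $B$ and $\Omega\,\Bar(B)$ are connected by strict quasi-isomorphisms of brace algebras. (This is the only place where that theorem is needed.) The other two arrows of \eqref{zigzag} are strict as well. Hence $D$ is equivalent, as an $E_2$-algebra, to the augmentation ideal of $\Omega H$.
\qed

\subsection{\sc A proof of Theorem \ref{theorem2}}
As $B$ is of finite type and $B^1=0$, the dg Hopf algebra $\cH=\Bar(B)$ is of finite type, and $\cH^0=\k$. So $R$ is bounded below and of finite type. Statement (i) follows from \eqref{zigzag} and Proposition \ref{propmodules}.

For (ii), let $\cchar\k=p$. The algebra $\cH$ is the shuffle algebra, and every non-empty word in it is nilpotent. Indeed, suppose that the word has even degree, or that $p=2$. In its $p$-th power, the symmetric group on $p$ letters permutes the shuffles freely and does not change the corresponding terms, so this power vanishes. If $p$ is odd, a word of odd degree has square zero. As $\cH$ is graded commutative, all its elements of positive degree are nilpotent.

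Let $\mathcal{S}\subset\cH$ be the subalgebra generated by $\cH^{\le n}$ and $d\cH^n$. It is a dg subbialgebra with $\mathcal{S}^0=\k$, and hence a dg Hopf subalgebra. It is finite-dimensional, being generated by finitely many graded commuting nilpotent elements. The inclusion $\Omega\mathcal{S}\subset\Omega\cH$ is an equality in total degrees $\le n+1$. So $\rH^{\le n}(\Omega\mathcal{S})\simeq\rH^{\le n}(B)$.

Now let $R$ be the graded Hopf algebra attached to $\mathcal{S}$ by Lemma \ref{lemmaR}. It is finite-dimensional; choose $e\ge1$ such that its degrees lie between $-e$ and $e$. Take an even $N>(n+1)e$. A word of length $\le n+1$ in $\Omega R$ whose internal degree is divisible by $N$ has internal degree 0. Propositions \ref{propiota} and \ref{propphiqis} thus give isomorphisms
$$
\rH^{\le n}(\Omega H_N)\simeq\rH^{\le n}\big((\Omega R)^{(0)}\big)\simeq\rH^{\le n}(\Omega\mathcal{S})\simeq\rH^{\le n}(B)
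$$
compatible with products. The Hopf algebra $H_N$ is finite-dimensional, and its dual $A$ satisfies $C^\bullet(A,\k)=\Omega H_N$. This proves (ii).
\qed

\begin{thebibliography}{BMS}
{\small
\bibitem[BGG]{BGG} I.N.~Bernstein, I.M.~Gelfand, S.I.~Gelfand, Algebraic bundles over $\mathbb{P}^n$ and problems of linear algebra, {\it Funct. Anal. Appl.} 12 (1978).
\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, Topological Hochschild homology and integral $p$-adic Hodge theory, {\it Publ. Math. IH\'ES} 129 (2019).
\bibitem[EM]{EM} S.~Eilenberg, J.C.~Moore, Homology and fibrations I, {\it Comment. Math. Helv.} 40 (1966).
\bibitem[FS]{FS} M.~Farinati, A.~Solotar, G-structure on the cohomology of Hopf algebras, {\it Proc. Amer. Math. Soc.} 132 (2004).
\bibitem[GJ]{GJ} E.~Getzler, J.D.S.~Jones, Operads, homotopy algebra and iterated integrals for double loop spaces, arXiv:hep-th/9403055.
\bibitem[GV]{GV} M.~Gerstenhaber, A.~Voronov, Homotopy G-algebras and moduli space operad, {\it Internat. Math. Res. Notices} (1995), no.~3.
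\bibitem[GZ]{GZ} A.~Giaquinto, J.J.~Zhang, Bialgebra actions, twists, and universal deformation formulas, {\it J. Pure Appl. Algebra} 128 (1998).
\bibitem[H]{H} V.~Hinich, Tamarkin's proof of Kontsevich formality theorem, {\it Forum Math.} 15 (2003).
\bibitem[J]{J} J.C.~Jantzen, {\it Representations of algebraic groups}, 2nd edition, Amer. Math. Soc., 2003.
\bibitem[K]{K} T.~Kadeishvili, On the cobar construction of a bialgebra, {\it Homology Homotopy Appl.} 7 (2005).
\bibitem[KT]{KT} D.M.~Kan, W.P.~Thurston, Every connected space has the homology of a $K(\pi,1)$, {\it Topology} 15 (1976).
\bibitem[Ma]{Ma} S.~Majid, Cross products by braided groups and bosonization, {\it J. Algebra} 163 (1994).
\bibitem[Me]{Me} L.~Menichi, Batalin-Vilkovisky algebras and cyclic cohomology of Hopf algebras, {\it K-Theory} 32 (2004).
\bibitem[MS]{MS} J.E.~McClure, J.H.~Smith, Multivariable cochain operations and little $n$-cubes, {\it J. Amer. Math. Soc.} 16 (2003).
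\bibitem[P]{P} B.~Pareigis, A non-commutative non-cocommutative Hopf algebra in ``nature'', {\it J. Algebra} 70 (1981).
\bibitem[R]{R} D.E.~Radford, The structure of Hopf algebras with a projection, {\it J. Algebra} 92 (1985).
\bibitem[Sh]{Sh} B.~Shoikhet, On a higher structure on the operadic deformation complexes $\Def(e_n\to\mathcal{P})$, arXiv:1707.09547.
\bibitem[T1]{T1} D.~Tamarkin, Another proof of M.~Kontsevich formality theorem, arXiv:math/9803025.
\bibitem[T2]{T2} D.~Tamarkin, Deformation complex of a $d$-algebra is a $(d+1)$-algebra, arXiv:math/0010072.
\bibitem[Y]{Y} J.~Young, Brace bar-cobar duality, arXiv:1309.2820.
}
\end{thebibliography}

\end{document}
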